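\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On large least-area foams.\\ Surface energy and size in every dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least-area way to enclose a total volume $V$ in $\R^n$ by cells of volume at most one. To leading order the area is $\kappa V$, where $\kappa$ is the constant of the corresponding Kelvin problem. Neither $\kappa$ nor an optimal partition of space is known for $n\ge3$. We prove, in every dimension, that the least area exceeds $\kappa V$ by an amount comparable to $V^{(n-1)/n}$, and that every minimizer has diameter at most $CV^{1/n}$. After rescaling, minimizers converge along subsequences to a bounded set of finite perimeter, in which the area is uniformly distributed. No assumption is made on the structure of optimal partitions. For cells of volume exactly one we obtain a conditional result.
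\end{abstract}

\section{Introduction}

By a \emph{foam} in $\R^n$, $n\ge2$, we mean a finite family $\cE=\{E_1,\dots,E_N\}$ of disjoint bounded sets of finite perimeter, called cells, with $|E_i|\le1$. The number of cells is free. The \emph{body}, the \emph{wall} and the \emph{area} of $\cE$ are
\begin{align}
U(\cE)=\bigcup_iE_i,\qquad S(\cE)=\bigcup_i\partial^*E_i,\qquad A(\cE)=\HH(S(\cE)).
\end{align}
We are interested in the problem
\begin{align}\label{problem}
a(V)=\inf\{A(\cE):\ \cE\text{ is a foam with }|U(\cE)|=V\}
\end{align}
for large $V$. Its solutions are minimal soap bubble clusters in the sense of Almgren \cite{Almgren}, further optimized over the volumes of the cells.

\medskip

The interior of a large foam is governed by Kelvin's problem of partitioning space with the least area per unit volume \cite{Kelvin}. We denote this least area, for cells of volume at most one, by $\kappa$. In the plane, Hales's honeycomb theorem \cite{Hales}, which also allows cells of area less than one, gives $\kappa=12^{1/4}$. For $n=3$ the best known equal-volume candidate is due to Weaire and Phelan \cite{WP}. The problem is unsolved in every dimension $n\ge3$.

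\medskip

Two questions go beyond the leading order. Does the outer boundary cost a positive amount of area, so that $a(V)-\kappa V$ is of order $V^{(n-1)/n}$? And does a large minimizer form a lump of diameter $V^{1/n}$, rather than a long or ramified body? The second question is the counterpart for foams of what Blanc and Lewin \cite{BL} call the formation of a macroscopic object.

For planar clusters of $N$ unit areas, Heppes and Morgan \cite{HM} proved upper and lower bounds with a correction of order $\sqrt N$, and Caroccia, DeMason and Maggi \cite{CDM} obtained a structure theorem. Both works rest on Hales's inequality. The overall shape was studied numerically in \cite{CMG}; see \cite{CG} for computations in $\R^3$. For $n\ge3$ we know of no lower bound of surface order, and only of diameter bounds for a fixed number of cells, such as \cite[Proposition 1.5]{AMS}.

\medskip

The difficulty is that no local inequality with the sharp constant $\kappa$ is available. An outer wall serves one cell instead of two, but this loss could conceivably be repaid by an interior structure that is better than any partition of the whole space. It is natural to exclude this by gluing copies of the foam together. However, two curved bodies need not fit along any fixed fraction of their boundaries.

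\medskip

We answer both questions for \eqref{problem}, in all dimensions. Instead of gluing copies of a foam to each other, we lay them on top of a nearly optimal partition of space and erase what they cover. The outer walls then close off the truncated cells at no cost. A definite fraction of the truncated cells can be merged, and the area saved in this way bounds the surface energy from below.

Random overlays go back to Matheron's dead leaves model \cite{Matheron}. They were used to construct foams of small area by Kindler, O'Donnell, Rao and Wigderson \cite{KORW} and by Alon and Klartag \cite{AK}. Here they yield lower bounds.

\medskip

The argument uses that a truncated cell is still admissible. It therefore does not settle the variant of \eqref{problem} in which all cells have volume exactly one, for which we obtain only Corollary \ref{cor-unit}. We also do not identify the limiting shape.

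\medskip

Sec.~\ref{s-not} fixes the notation and recalls the facts about clusters that we need. The results are stated in Sec.~\ref{s-main}. Sec.~\ref{s-pre} contains the comparison constructions and the existence of minimizers. Positivity of the surface energy is proved in Sec.~\ref{s-pos}, and the size and the macroscopic limit of minimizers are treated in Sec.~\ref{s-size}.

\section{Notation and clusters}\label{s-not}

\paragraph{Sets of finite perimeter:}
Our references are \cite{AFP,Maggi}. We write $P(E)$ for the perimeter, $\partial^*E$ for the reduced boundary, and $E^{(t)}$ for the set of points of density $t$. Diameters are essential diameters. The perimeter of a ball of volume one is denoted by $\iota$, so that $P(E)\ge\iota|E|^{(n-1)/n}$. Inclusions between walls and reduced boundaries are understood up to $\HH$-null sets.

For sets $E,B$ of locally finite perimeter, \cite[Theorem 16.3]{Maggi} gives
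\begin{align}\label{cap}
\partial^*(E\cap B)\subset(\partial^*E\cap B^{(1)})\cup(\partial^*B\setminus E^{(0)}).
\end{align}
In a locally finite partition of $\R^n$ into such sets, $\HH$-a.e.\ point of the reduced boundary of one set lies on the reduced boundary of exactly one other \cite[Theorem 4.17]{AFP}.

\paragraph{Cutting and overlaying:}
Let $\cE\cap B=\{E_i\cap B\}$ and $\cE\setminus B=\{E_i\setminus B\}$. With $U=U(\cE)$, \eqref{cap} yields
\begin{align}\label{restrict}
A(\cE\cap B)\le\HH(S(\cE)\cap B^{(1)})+\HH(\partial^*B\setminus U^{(0)}).
\end{align}
The \emph{overlay} $\cE\triangleright\cD$ consists of the cells of $\cE$ and those of $\cD\setminus U$. Since $\partial^*U\subset S(\cE)$, we have
\begin{align}\label{overlay}
S(\cE\triangleright\cD)\subset S(\cE)\cup\big(S(\cD)\cap U^{(0)}\big).
\end{align}
The same notation is used for locally finite families of cells.

\paragraph{The Kelvin constant:}
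A \emph{tiling} is a locally finite partition $\cY$ of $\R^n$ into bounded sets of finite perimeter and volume at most one, which is invariant under $L\Z^n$ for some integer $L\ge1$. Its area per unit volume is $\bar A(\cY)=L^{-n}\HH(S(\cY)\cap[0,L)^n)$. We set
\begin{align}
\kappa=\inf_{\cY}\bar A(\cY),\qquad F(\cE)=A(\cE)-\kappa|U(\cE)|,
\end{align}
and call $F$ the \emph{surface energy}. Unit cubes give $\kappa\le n$. Lemma \ref{lem-basic} will show that $\kappa=\lim_{V\to\infty}a(V)/V$, so periodicity is only a convenience. Applying \eqref{restrict} to $B$ and to its complement, we get
\begin{align}\label{cut}
F(\cE\cap B)+F(\cE\setminus B)\le F(\cE)+2\HH(\partial^*B\setminus U^{(0)}).
\end{align}

\paragraph{Minimal clusters:}
A \emph{cluster} is a finite family of disjoint sets of finite perimeter and finite positive volume. We use two results of Almgren \cite{Almgren}, in the form of \cite[Theorems 29.1 and 29.14]{Maggi}.

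\begin{proposition}\label{prp-almgren}
{\rm(i)} Among clusters with prescribed volumes of the cells there is one of least area, and it is bounded.

{\rm(ii)} For each cluster $\cE$ there are $\eps,\Lambda>0$ with the following property. If $\cE'$ is a cluster with $\sum_i|E_i\triangle E_i'|\le\eps$, then some diffeomorphism of $\R^n$ maps $\cE'$ to a cluster with the volumes of $\cE$ and with area at most $\big(1+\Lambda\sum_i\big||E_i|-|E_i'|\big|\big)A(\cE')$.
\end{proposition}

\paragraph{Constants:}
The letters $c$ and $C$ stand for positive constants that depend only on $n$ and may change from line to line.

\section{Main results}\label{s-main}

Our first result holds for all foams. It says that the surface energy controls the perimeter of the body, up to an error in volume of the same order.

\begin{theorem}[Positivity of the surface energy]\label{thm-pos}
For all $n\ge2$ and every foam $\cE$ in $\R^n$ there is a bounded set $G$ of finite perimeter such that
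\begin{align}
P(G)+|U(\cE)\triangle G|\le C\big(A(\cE)-\kappa|U(\cE)|\big).
\end{align}
\end{theorem}

The set $G$ is the solid part of the body. Its perimeter is estimated by the overlay and merging argument described above. What remains of the body is porous. We bound its volume by piling up random translates until they become solid, and applying the first estimate to the pile.

Together with the isoperimetric inequality, this determines the order of the second term in $a(V)$.

\begin{theorem}[Second-order term]\label{thm-order}
For all $n\ge2$ and $V>0$,
\begin{align}
\kappa V+c\,V^{\frac{n-1}n}\le a(V)\le\kappa V+\iota\,V^{\frac{n-1}n}.
\end{align}
\end{theorem}

A bound on the surface energy still allows long thin protrusions. Minimizers have none.

\begin{theorem}[Size of minimizers]\label{thm-diam}
For all $n\ge2$ and $V>0$, problem \eqref{problem} has a minimizer, and every minimizer $\cE$ satisfies
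\begin{align}
\diam U(\cE)\le C\,V^{1/n}.
\end{align}
\end{theorem}

The exponent is optimal, since the body has volume $V$. For the proof we cut the minimizer by hyperplanes and replace the part that is cut off by a distant copy of a better configuration. Such cuts were used by Kn\"upfer and Muratov \cite{KM} to control the cross-sections of minimizers in the liquid drop model. We apply them to finite unions of slabs, successively on all scales.

\begin{theorem}[Macroscopic limit]\label{thm-limit}
For every minimizer $\cE$ and every bounded open convex set $B$,
\begin{align}\label{equi}
\big|\HH(S(\cE)\cap B)-\kappa|U(\cE)\cap B|\big|\le2P(B).
\end{align}
Let $\cE_j$ be minimizers with volumes $V_j\to\infty$. After translations and along a subsequence, the sets $V_j^{-1/n}U(\cE_j)$ converge in $L^1(\R^n)$ to a set $\Omega$ with $|\Omega|=1$, $\diam\Omega\le C$ and $P(\Omega)\le C$. Moreover, for every continuous function $\varphi$,
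\begin{align}\label{weak}
\frac1{V_j}\int_{S(\cE_j)}\varphi(V_j^{-1/n}x)\,d\HH(x)\to\kappa\int_\Omega\varphi\,dx .
\end{align}
\end{theorem}

Estimate \eqref{equi} is an equidistribution result in the spirit of Alberti, Choksi and Otto \cite{ACO}; see Caroccia \cite{Caroccia} for planar clusters.

Finally, let $p(N)$ be the least area of a cluster of $N$ cells of volume exactly one. Theorem \ref{thm-order} gives $p(N)\ge\kappa N+cN^{(n-1)/n}$ without any hypothesis. For $n\ge3$, however, we do not know that $p(N)/N\to\kappa$.

\begin{corollary}[Equal volumes]\label{cor-unit}
Suppose that $\kappa$ is attained by a tiling whose cells all have volume one. Then $p(N)-\kappa N$ is bounded above and below by positive multiples of $N^{(n-1)/n}$. For the body $U$ of each minimizing cluster there is a set $G$ with $P(G)+|U\triangle G|=O(N^{(n-1)/n})$.
\end{corollary}

The hypothesis holds for $n=2$. For $n=3$ it holds if the Weaire--Phelan structure is optimal among tilings.

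\section{Some comparison constructions}\label{s-pre}

We begin with the overlay in its simplest form.

\begin{lemma}[Bulk term]\label{lem-basic}
Every foam satisfies $F(\cE)\ge0$. Furthermore, $a(V)\le\kappa V+\iota V^{(n-1)/n}$ for all $V>0$, and $\kappa\ge\iota/2$.
\end{lemma}

\begin{proof}
Translate $\cE$ so that its body $U$ lies in $(1,\ell-1)^n$ for an integer $\ell$. Let $\eta>0$, and let $\cY$ be a tiling with $\bar A(\cY)\le\kappa+\eta$. We may take its period $L$ to be a multiple of $\ell$. Let $\cE_x$ be the family of all translates of the cells of $\cE$ by vectors of $x+\ell\Z^n$, and let $U_x$ be its body. Then $\cE_x\triangleright\cY$ is a tiling. By \eqref{overlay}, its area per unit volume is at most
\begin{align}\label{Phi}
\Phi(x):=\ell^{-n}A(\cE)+L^{-n}\HH\big(S(\cY)\cap U_x^{(0)}\cap[0,L)^n\big).
\end{align}
A given point belongs to $U_x^{(0)}$ for a fraction $1-\ell^{-n}|U|$ of all $x\in[0,L)^n$. Hence, by Fubini's theorem,
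\begin{align}\label{meanPhi}
L^{-n}\int_{[0,L)^n}\Phi\,dx\le\frac{A(\cE)}{\ell^n}+(\kappa+\eta)\Big(1-\frac{|U|}{\ell^n}\Big)\le\kappa+\eta+\frac{F(\cE)}{\ell^n}.
\end{align}
Since $\Phi\ge\kappa$ and $\eta$ is arbitrary, $F(\cE)\ge0$.

Next, let $B$ be a ball of volume $V$. By \eqref{restrict}, the average of $A(\cY\cap(B+x))$ over $x\in[0,L)^n$ is at most $(\kappa+\eta)V+P(B)$. This gives the upper bound on $a(V)$. Finally, $A(\cE)\ge\frac12\sum_iP(E_i)\ge\frac\iota2|U|$, because $|E_i|\le1$. Comparing this with the upper bound as $V\to\infty$ gives $\kappa\ge\iota/2$.
\end{proof}

The next lemma is a routine consequence of Almgren's theory.

\begin{lemma}[Existence and binding]\label{lem-exist}
The infimum $a(V)$ is attained, and $a(V_1+V_2)<a(V_1)+a(V_2)$ for all $V_1,V_2>0$.
\end{lemma}

\begin{proof}
Merging two cells does not increase the area. We may therefore take a minimizing sequence with a fixed number $N\le2V+1$ of cells, whose volumes converge to $m_1,\dots,m_N\in[0,1]$. Discard the cells with $m_i=0$, and shrink the foam by a factor tending to one so that the $i$-th volume is at most $m_i$. Make up the deficits with small distant balls. The area increases by at most $o(1)$. Thus $a(V)$ is the least area for the prescribed volumes $m_i>0$, and Proposition \ref{prp-almgren}(i) applies.

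Let $\cE_1,\cE_2$ be minimizers for $V_1,V_2$, with bodies $U_1,U_2$. The function $v(x)=|U_1\cap(U_2+x)|$ is continuous, compactly supported and not identically zero. So there are $x_k\to x_0$ with $v(x_k)>0=v(x_0)$. Put $\cE_2'=\cE_2+x_k$ and $U_2'=U_2+x_k$. By \eqref{overlay}, the areas of $\cE_1\triangleright\cE_2'$ and $\cE_2'\triangleright\cE_1$ are smaller than $a(V_1)+a(V_2)$ by at least
\[
\HH(\partial^*U_2'\setminus U_1^{(0)})\qquad\text{and}\qquad\HH(\partial^*U_1\setminus (U_2')^{(0)}),
\]
respectively. By \eqref{cap}, these two numbers add up to at least $P(U_1\cap U_2')$. Hence one of the two overlays saves at least $\frac\iota2v(x_k)^{(n-1)/n}$. Proposition \ref{prp-almgren}(ii), applied to $\cE_1\cup(\cE_2+x_0)$, restores the volumes of the cells at a cost $O(v(x_k))$. For large $k$ the saving is larger than the cost.
\end{proof}

\section{Positivity of the surface energy}\label{s-pos}

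We first find places in a tiling where a piece of wall can be removed, once everything on one side of it has been covered. For $\delta\in(0,1)$ and a unit vector $e$ let
\[
H=\{x\in B_{1/\delta}:\ x\cdot e<-4\delta\}.
\]
Consider a tiling with wall $S$. A \emph{$(\delta,e)$-patch} is a pair $(T,y)$, consisting of a bounded set of finite perimeter and a point, such that
\begin{gather}
\HH(W)\ge\delta^{n+1},\quad\text{where }W:=S\cap T^{(1)}\cap B_\delta(y),\label{p1}\\
|T\setminus(y+H)|\le1-\delta,\label{p2}\\
\HH(\partial^*T\setminus S)\le\delta^{2n+3}.\label{p3}
\end{gather}
One may think of $T$ as the union of two adjacent cells and of $W$ as a part of their common wall. The next lemma needs no regularity of the tilings.

\begin{lemma}[Existence of patches]\label{lem-patch}
For each $\delta_0\in(0,1)$ there are $\delta\in(0,\delta_0]$, a unit vector $e$ and $\gamma>0$ with the following property. For every $\eta>0$, some tiling $\cY$ with $\bar A(\cY)\le\kappa+\eta$ has a periodic family of $(\delta,e)$-patches with integer period, with disjoint sets $T$, and with at least $\gamma$ patches per unit volume.
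\end{lemma}

\begin{proof}
Let $\bar A(\cY)\le n+1$, $S=S(\cY)$ and $Q=(-1,1)^n$. Call a point $p$ \emph{regular} if $\HH(S\cap(p+2Q))\le2\cdot4^n(n+1)$. We show that for each regular point there is a $(\delta,e)$-patch with $T\subset B_{R_0}(p)$ and $e\in\{\pm e_1,\dots,\pm e_n\}$. Here $R_0$, and a finite set of possible values of $\delta$, depend only on $n$ and $\delta_0$. We take $p=0$.

\medskip\noindent\emph{Step 1: a cell and a family of segments.}
Each cell fills at most a quarter of $Q$. The relative isoperimetric inequalities in $Q$ and $2Q$ give
\begin{align}\label{reliso}
\sum_{Y\in\cY}|Y\cap Q|^{\frac{n-1}n}\le\sum_{Y\in\cY}|Y\cap2Q|^{\frac{n-1}n}\le C.
\end{align}
Since the cells cover $Q$, one of them, $Y$, satisfies $|Y\cap Q|\ge c$. The variance of $\chi_Y$ on $Q$ is thus at least $c$. By the Efron--Stein inequality, this variance is at most the sum over $i$ of the mean variances along the segments of $Q$ parallel to $e_i$.

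Consequently there is $c_1=c_1(n)\in(0,1)$ such that, after relabelling the axes, the following holds. The family $\cL$ of segments of $Q$ parallel to $e_1$ that meet $Y$ in a set of length in $[c_1,2)$ has $(n-1)$-dimensional measure at least $c_1$. By the slicing theorem \cite[Theorem 3.108]{AFP}, almost every segment of $\cL$ meets $\partial^*Y$. Since $\HH$-null sets have null projections, almost every segment of $\cL$ meets $\partial^*Y\cap\partial^*Y'$ for some other cell $Y'$.

\medskip\noindent\emph{Step 2: a sufficient condition.}
Let $w\in(0,1)$. Suppose that $T_0\supset Y$ has finite perimeter, that $|T_0|\le2$, and that the family $\cL_0$ of segments in $\cL$ which meet $S\cap T_0^{(1)}$ has measure at least $w$. We claim that there are $\delta$, $e$, $R$ and $y$ such that $T=T_0\cap B_R$ satisfies \eqref{p1} and \eqref{p2}, and
\begin{align}\label{halfcut}
\HH(\partial^*T\setminus\partial^*T_0)\le\tfrac12\delta^{2n+3}.
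\end{align}
Moreover, $\delta$ lies in a finite set $\Delta(w)\subset(0,\delta_0]$ and $R\le R(w)$, where $\Delta(w)$ and $R(w)$ depend only on $n$, $\delta_0$ and $w$.

Put $\tau=c_1w/8$ and $\delta_1=\min\{\delta_0,c_2w\}$, with $c_2=c_2(n)$ small. Define $\delta_j$ and $R_j$ by
\[
R_j=\frac1{2\delta_j},\qquad R_{j+1}=R_j+4\delta_j^{-2n-3}.
\]
For small $c_2$ we have $Q\subset B_{R_1}$ and $\delta_1\le\tau$. There is $j\le\lceil2/\tau\rceil$ with $|T_0\cap(B_{R_{j+1}}\setminus B_{R_j})|\le\tau$. Set $\delta=\delta_j$. By the coarea formula and \eqref{cap}, some $R\in(R_j,R_{j+1})$ satisfies \eqref{halfcut}.

Bisect the volume of $T$ by a hyperplane orthogonal to $e_2$. For a suitable $e=\pm e_2$, one of its sides $\{x\cdot e>t\}$ contains segments of $\cL_0$ of measure at least $w/2$. The volume of $T$ on this side is at most one. Choose $t'>t$ so that the segments of $\cL_0$ in $\{t<x\cdot e<t'\}$ have measure $w/4$. These segments carry a volume at least $c_1w/4$ of $T$, and therefore
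\begin{align}\label{margin}
|T\cap\{x\cdot e\ge t'\}|\le1-2\tau .
\end{align}
The segments of $\cL_0$ in $\{x\cdot e>t'+4\delta\}$ have measure at least $w/4-2^n\delta\ge w/8$. Hence the set
\[
W_0=S\cap T^{(1)}\cap Q\cap\{x\cdot e>t'+4\delta\}
\]
satisfies $\HH(W_0)\ge w/8$. Covering $Q$ by $C\delta^{-n}$ sets of diameter less than $\delta$, we find $y\in W_0$ with $\HH(W_0\cap B_\delta(y))\ge cw\delta^n\ge\delta^{n+1}$. This proves \eqref{p1}.

A point of $T\setminus(y+H)$ satisfies either $x\cdot e\ge t'$ or $|x|\ge1/\delta-|y|\ge R_j$. By \eqref{margin} and the choice of $j$, we get $|T\setminus(y+H)|\le1-\tau$. This proves \eqref{p2}.

\medskip\noindent\emph{Step 3: choice of $T_0$.}
Let $w_1=c_1/2$ and $\delta_*=\min\Delta(w_1)$. Call a cell $Y'\ne Y$ \emph{minor} if $|Y'\cap2Q|\le\beta$, and let $M$ be the union of the minor cells. By \eqref{reliso}, $|M\cap2Q|\le C\beta^{1/n}$. Fix $\beta\in(0,1)$ so that this bound is at most $\frac12\delta_*^{2n+3}$.

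Suppose first that segments of $\cL$ of measure at least $w_1$ meet the common wall of $Y$ and some minor cell. By the coarea formula there is $s\in(1,2)$ with $\HH(\partial(sQ)\setminus M^{(0)})\le\frac12\delta_*^{2n+3}$. We take $T_0=Y\cup(M\cap sQ)$ and $w=w_1$. Then $\HH(\partial^*T_0\setminus S)\le\frac12\delta_*^{2n+3}$, so \eqref{halfcut} implies \eqref{p3}.

Otherwise, we use that at most $4^n/\beta$ cells other than $Y$ are not minor. The common wall of $Y$ and one of them, $Y'$, is met by segments of $\cL$ of measure at least $w_2=4^{-n}\beta w_1$. We take $T_0=Y\cup Y'$ and $w=w_2$. Now $\partial^*T_0\subset S$, and \eqref{p3} follows again. In both cases we have found a patch.

\medskip\noindent\emph{Step 4: conclusion.}
Fix an integer $q>2R_0$. By Markov's inequality, at least half of all points are regular. So some translate of $q\Z^n$ has at least half of its points regular. We choose patches at these points periodically; the sets $T$ are disjoint. Only finitely many pairs $(\delta,e)$ occur, so one of them is used by at least $\gamma=\gamma(n,\delta_0)>0$ patches per unit volume. The same pair serves for infinitely many terms of a sequence of tilings with $\bar A\to\kappa$.
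\end{proof}

We now fix the parameters. Let
\[
b=\frac{2n}\kappa,\qquad\theta=\frac{\delta}{|B_{4/\delta}|},\qquad\rho=\frac{16}{\delta^3},\qquad r_*=\rho+1,\qquad\sigma=\theta|B_\delta| .
\]
Since $\theta$ is a constant multiple of $\delta^{n+1}$, we can choose $\delta_0=\delta_0(n)$ so that all $\delta\le\delta_0$ satisfy
\begin{align}\label{small}
4\delta<1,\qquad2^{n+1}\delta^{n+2}\le\theta,\qquad2^n(b+2)^n\theta\le1,\qquad\sqrt n\,b+1\le\rho .
\end{align}
We take $\delta,e,\gamma$ from Lemma \ref{lem-patch}. All these quantities depend only on $n$.

\begin{proposition}[The solid part]\label{prp-solid}
For every foam $\cE$ with body $U$ there is a finite union of cubes $G$ such that
\begin{align}\label{solid}
P(G)+|G\setminus U|\le CF(\cE),\qquad\text{and}\qquad|B_{r_*}(x)\setminus U|\ge\sigma\quad\text{for all }x\notin G.
\end{align}
\end{proposition}

\begin{proof}
The set $K=\{z:|B_\delta(z)\setminus U|\ge\sigma\}$ is closed and contains every point at distance at least $\delta$ from $U$. Suppose that the open $\delta$-neighbourhood $D^+$ of a measurable set $D$ is disjoint from $K$. Integrating $|B_\delta(z)\setminus U|$ over $z\in D^+$ then gives
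\begin{align}\label{covered}
|D\setminus U|\le\theta|D^+|.
\end{align}
Let $G$ be the union of the closed cubes of the grid $b\Z^n$ that meet $\{\dist(\cdot,K)\ge\rho\}$. A point outside $G$ is within distance $\rho$ of $K$. This gives the second assertion in \eqref{solid}.

\medskip\noindent\emph{Step 1: contact points.}
Each cube of $G$ with a face on $\partial G$ contains a point at distance exactly $\rho$ from $K$. Write this point as $z-\rho\nu$, with $z\in K$ and $|\nu|=1$. Then
\begin{align}\label{touch}
B_\rho(z-\rho\nu)\cap K=\varnothing .
\end{align}
In particular, $\dist(z,U)\le\delta$. At most $C$ of the cubes have their point $z$ in any given unit ball. We can therefore select $J\ge cP(G)$ pairs $(z,\nu)$ such that the points $z$ are at mutual distance at least one and all the vectors $\nu$ lie within $\delta^2/8$ of a single unit vector. We call these $z$ \emph{contact points}. In Step 2 we show that $F(\cE)\ge cJ$. Since $F$ is invariant under rotations, we may assume there that $|\nu-e|\le\delta^2/8$.

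\medskip\noindent\emph{Step 2: merging.}
Let $\ell$, $\cE_x$, $U_x$ and $\Phi$ be as in the proof of Lemma \ref{lem-basic}. We use the tiling $\cY$ of Lemma \ref{lem-patch}, with a period $L$ that is a multiple of $\ell$ and is also a period of the patches. For given $x$, call a patch $(T,y)$ \emph{active} if $|z'-y|<2\delta$ for some $z'\in z+x+\ell\Z^n$, where $z$ is a contact point. There is at most one such $z'$, because $4\delta<1$.

Let $(T,y)$ be active. If $z'+\zeta$ lies in the $\delta$-neighbourhood of $y+H$, then $|\zeta|<4/\delta$ and $\zeta\cdot e<-\delta$. Hence $\zeta\cdot\nu<-\delta/2$, and
\[
|\zeta+\rho\nu|^2<\rho^2+16\delta^{-2}-\rho\delta=\rho^2 .
\]
By \eqref{touch} and \eqref{covered}, we get $|(y+H)\setminus U_x|\le\theta|B_{4/\delta}|=\delta$. Together with \eqref{p2}, this gives
\begin{align}\label{admissible}
|T\setminus U_x|\le1 .
\end{align}

Let $\cY_x$ be the partition whose members are the active sets $T$ and the cells of $\cY$ with these sets removed. By \eqref{admissible}, the overlay $\cE_x\triangleright\cY_x$ is a tiling. By \eqref{cap}, the wall of $\cY_x$ omits the set $W$ of every active patch, and outside $S(\cY)$ it is contained in the union of the active boundaries $\partial^*T$. Thus \eqref{overlay} and \eqref{p3} give
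\begin{align}\label{gain}
\kappa\le\Phi(x)-L^{-n}\sum_{\text{active}}\Big(\HH(W\cap U_x^{(0)})-\delta^{2n+3}\Big),
\end{align}
where the sum is over active patches modulo $L\Z^n$.

We average over $x\in\R^n/L\Z^n$. Fix a patch, a contact point $z$ and $k\in\Z^n$. The set $X$ of those $x$ with $|z+x+\ell k-y|<2\delta$ is a ball of radius $2\delta$. For $\xi\in W$, the point $\xi-x-\ell k$ runs through all of $B_\delta(z)$ as $x$ runs through $X$. In $B_\delta(z)$, the complement of $U+\ell\Z^n$ has volume at least $\sigma$. By Fubini's theorem, \eqref{p1} and \eqref{small},
\[
\int_X\Big(\HH(W\cap U_x^{(0)})-\delta^{2n+3}\Big)dx\ge\delta^{n+1}\sigma-\delta^{2n+3}|B_{2\delta}|\ge\tfrac12\delta^{n+1}\sigma .
\]
Modulo $L\Z^n$ there are at least $\gamma L^n$ patches and exactly $J(L/\ell)^n$ points $z+\ell k$. Hence \eqref{gain} and \eqref{meanPhi} yield
\[
\kappa\le\kappa+\eta+\ell^{-n}\big(F(\cE)-\tfrac12\gamma\delta^{n+1}\sigma J\big).
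\]
The integer $\ell$ does not depend on $\eta$. Letting $\eta\to0$, we obtain $F(\cE)\ge cJ\ge cP(G)$.

\medskip\noindent\emph{Step 3: filling the holes.}
By \eqref{small}, the $\delta$-neighbourhood of each cube of $G$ is disjoint from $K$. By \eqref{covered} and \eqref{small}, each such cube meets $G\setminus U$ in a volume at most $2^{-n}$. Therefore any translate of the grid $b\Z^n$ cuts $G\setminus U$ into pieces of volume at most one. We add these pieces to $\cE$ as new cells. Averaging over the translates shows that, for one of them, the area increases by at most $P(G)+\frac nb|G\setminus U|$. Lemma \ref{lem-basic}, applied to the enlarged foam, gives
\[
0\le F(\cE)+P(G)-\tfrac\kappa2|G\setminus U| .
\]
Together with Step 2, this proves \eqref{solid}.
\end{proof}

A foam without a solid part has a surface energy proportional to its volume.

\begin{lemma}[Porous foams]\label{lem-porous}
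Let $\cE$ be a foam whose body $U$ satisfies $|B_{r_*}(x)\setminus U|\ge\sigma$ for all $x\in U$. Then $|U|\le CF(\cE)$.
\end{lemma}

\begin{proof}
We may assume $|U|>0$. The function $\psi(h)=|U\triangle(U+h)|/(2|U|)$ is continuous, even and subadditive. The hypothesis gives $\int_{B_{r_*}}\psi\ge\sigma$, so $\psi(h_0)\ge c$ for some $h_0\in B_{r_*}$.

We first show that $D_\eps=\{h\in B_{r_*}:\psi(h)\le\eps\}$ satisfies $|D_\eps|\le C\eps$ for all $\eps>0$. Take a maximal family of disjoint sets $s_ih_0+D_\eps$ with $s_i\in[0,1]$. It has at most $|B_{2r_*}|/|D_\eps|$ members. By maximality and subadditivity, each value $\psi(sh_0)$ with $s\in[0,1]$ is within $2\eps$ of some $\psi(s_ih_0)$. These values cover $[0,\psi(h_0)]$, so $c\le4\eps|B_{2r_*}|/|D_\eps|$, as claimed. It follows that $\int_{B_{r_*}}e^{-t\psi}\le C/t$. We fix $t=t(n)$ such that
\begin{align}\label{laplace}
\int_{B_{r_*}}e^{-t\psi(h)}\,dh\le\frac\sigma2 .
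\end{align}

Let $L$ be large, $u=|U|/L^n$ and $m=\lceil t/u\rceil$. Take independent points $x_1,\dots,x_m$, uniformly distributed in $(0,L)^n$. Overlay the periodic families $\cE+x_k+L\Z^n$, with earlier ones on top, and let $\cD$ be the restriction of the result to $(0,L)^n$. A given point has density zero for the first $k-1$ layers with probability $(1-u)^{k-1}$. By \eqref{overlay}, the $k$-th layer thus contributes on average an area at most $(1-u)^{k-1}A(\cE)$, and it contributes on average the volume $(1-u)^{k-1}|U|$. With \eqref{restrict} and $F(\cE)\ge0$ we get
\begin{align}\label{pile}
\mathbb E\,F(\cD)\le\frac{F(\cE)}u+2nL^{n-1}.
\end{align}

Let $x\in(r_*,L-r_*)^n$ and $h\in B_{r_*}$. The point $x$ lies outside $U(\cD)$ with probability $(1-u)^m$. Both $x$ and $x+h$ lie outside with probability
\[
(1-u-u\psi(h))^m\le(1-u)^me^{-t\psi(h)} .
\]
By \eqref{laplace} and Markov's inequality, the event
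\[
x\notin U(\cD)\quad\text{and}\quad|B_{r_*}(x)\setminus U(\cD)|<\sigma
\]
has probability at least $\frac12(1-u)^m$. On the other hand, Proposition \ref{prp-solid} shows that the set of all such points $x$ has volume at most $CF(\cD)$. Taking expectations and using \eqref{pile}, we find
\[
\tfrac12(1-u)^m(L-2r_*)^n\le C\Big(L^n\frac{F(\cE)}{|U|}+L^{n-1}\Big).
\]
Dividing by $L^n$ and letting $L\to\infty$ gives $\frac12e^{-t}\le CF(\cE)/|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
Let $G$ be the set of Proposition \ref{prp-solid}. By \eqref{cut} and $F(\cE\cap G)\ge0$,
\[
F(\cE\setminus G)\le F(\cE)+2P(G)\le CF(\cE).
\]
By \eqref{solid}, the foam $\cE\setminus G$ satisfies the hypothesis of Lemma \ref{lem-porous}. Hence $|U\setminus G|\le CF(\cE)$. The remaining terms are bounded in \eqref{solid}.
\end{proof}

\section{Size and macroscopic limit of minimizers}\label{s-size}

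We use Theorem \ref{thm-pos} in the following form, which is valid on all scales.

\begin{lemma}[Cost of spreading]\label{lem-spread}
Let $r>0$ and $0<v\le r^n/4$. Suppose that the body $U$ of a foam $\cE$ meets each cube of the grid $r\Z^n$ in a volume at most $v$. Then $F(\cE)\ge c\,v^{-1/n}|U|$.
\end{lemma}

\begin{proof}
Let $G$ be as in Theorem \ref{thm-pos}, and let $Q$ be an open cube of the grid. Either $|(U\triangle G)\cap Q|\ge\frac12|U\cap Q|$, or else $\frac12|U\cap Q|\le|G\cap Q|\le\frac12|Q|$. In the second case the relative isoperimetric inequality gives $P(G;Q)\ge cv^{-1/n}|U\cap Q|$. Summing over $Q$, we obtain
\[
F(\cE)\ge c\min\{1,v^{-1/n}\}|U| .
\]
This is the claim if $v\ge1$. If $v<1$, it gives $P(U)\le F(\cE)+\kappa|U|\le CF(\cE)$. The relative isoperimetric inequality, now applied to $U$, gives $P(U)\ge cv^{-1/n}|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-order}]
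The upper bound is in Lemma \ref{lem-basic}. The lower bound is Lemma \ref{lem-spread} with $v=V$ and $r=(4V)^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-diam}]
Minimizers exist by Lemma \ref{lem-exist}. Let $\cE$ be one, with body $U$. By rotation invariance it suffices to bound the width of $U$ in the direction $e_1$. Put
\[
s(t)=\HH(\{x_1=t\}\setminus U^{(0)}),\qquad\mu(I)=\int_Is\,dt=|U\cap\{x_1\in I\}|,
\]
and $\cE_I=\cE\cap\{x_1\in I\}$. If $\mu$ gives positive mass to both sides of $t$, then $s(t)>0$. Indeed, otherwise \eqref{cut} would contradict the strict inequality in Lemma \ref{lem-exist}. It is therefore enough to show that $\mu$ is concentrated on a set of length at most $CV^{1/n}$.

Let $I$ be a finite union of intervals. Replace $\cE_I$ by a distant minimizer of the same volume. By the minimality of $\cE$ and Lemma \ref{lem-basic}, we have $F(\cE)\le F(\cE_{\R\setminus I})+\iota\,\mu(I)^{(n-1)/n}$. Combining this with \eqref{cut} gives
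\begin{align}\label{slab}
F(\cE_I)\le\iota\,\mu(I)^{\frac{n-1}n}+2\sum_{t\in\partial I}s(t).
\end{align}

Let $\eps=\eps(n)\in(0,\frac14]$ be chosen below, and set
\[
r_k=2^{-k}(V/\eps)^{1/n},\qquad v_k=\eps r_k^n=2^{-kn}V .
\]
We construct sets $Z_0\subset Z_1\subset\cdots$, where $Z_k$ is a union of $N_k$ compact intervals, such that
\begin{align}\label{induct}
\mu(J\setminus Z_k)\le v_k\quad\text{for every interval $J$ of length }r_k .
\end{align}
We start with $Z_0=\varnothing$ and $N_0=0$.

Given $Z_k$, let $Z'$ be its closed $h$-neighbourhood, with $h\in(0,r_k)$. By \eqref{induct}, the set $\{0<\dist(\cdot,Z_k)<r_k\}$ has mass at most $2N_kv_k$. We can thus choose $h$ so that $\sum_{t\in\partial Z'}s(t)\le2N_kv_k/r_k$. Let $I=\R\setminus Z'$ and $y_k=\mu(I)/v_k$. By \eqref{induct}, Lemma \ref{lem-spread} applies to $\cE_I$ with $r=r_k$ and $v=v_k$. We insert it into \eqref{slab} and divide by $v_k^{(n-1)/n}$. The result is
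\[
c\,y_k\le\iota\,y_k^{\frac{n-1}n}+4\eps^{1/n}N_k .
\]
By Young's inequality, $y_k\le C+C\eps^{1/n}N_k$, with $C$ independent of $\eps$. We fix $\eps$ so small that
\begin{align}\label{yk}
2^ny_k\le C+\tfrac12N_k .
\end{align}
Starting from $Z'$, we now add compact intervals of length $r_{k+1}$, one at a time, as long as there is one whose uncovered part has mass greater than $v_{k+1}$. This stops after at most $2^ny_k$ additions. The resulting set $Z_{k+1}$ satisfies \eqref{induct} with $k+1$ in place of $k$.

By \eqref{yk}, we have $N_{k+1}\le\frac32N_k+C$. Hence $N_k+y_k\le C(\frac32)^k$, and
\[
|Z_{k+1}|-|Z_k|\le2N_kr_k+2^ny_kr_{k+1}\le C(\tfrac34)^kV^{1/n}.
\]
The union of the sets $Z_k$ therefore has length at most $CV^{1/n}$. It carries all of $\mu$, since $\mu(\R\setminus Z_{k+1})\le y_kv_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Write $S=S(\cE)$ and $U=U(\cE)$. From $F(\cE\cap B)\ge0$ and \eqref{restrict} we get $\HH(S\cap B)\ge\kappa|U\cap B|-P(B)$. Conversely, replace $\cE\cap B$ by a distant minimizer of the same volume. By minimality, \eqref{restrict} and Lemma \ref{lem-basic},
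\[
A(\cE)\le A(\cE)-\HH(S\cap B)+P(B)+\kappa|U\cap B|+\iota|B|^{\frac{n-1}n}.
\]
Since $\iota|B|^{(n-1)/n}\le P(B)$, this proves \eqref{equi}.

By Theorem \ref{thm-diam}, suitable translates of the sets $\Omega_j=V_j^{-1/n}U(\cE_j)$ lie in a ball of radius $C$. By Theorems \ref{thm-pos} and \ref{thm-order}, there are sets $G_j$ with $P(G_j)\le C$ and $|\Omega_j\triangle G_j|\le CV_j^{-1/n}$. Compactness in $BV$ and lower semicontinuity of the perimeter give the limit $\Omega$. Applying \eqref{equi} to $B=V_j^{1/n}Q$, we see that the rescaled area of each open cube $Q$ converges to $\kappa|\Omega\cap Q|$. As the supports are uniformly bounded, \eqref{weak} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-unit}]
At least $N$ cells of the optimal tiling meet a ball of volume $N$. Select $N$ of them. They lie in a concentric ball whose radius is larger by an amount that depends only on the tiling. By periodicity, their area is at most $\kappa N+O(N^{(n-1)/n})$. The assertions now follow from Theorems \ref{thm-pos} and \ref{thm-order}.
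\end{proof}

\end{document}
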